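\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bdm}{\mathbf{m}}
\newcommand{\gcl}{\gamma^{\mathbf{cl}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bi}{\bar\iota}
\newcommand{\ep}{\varepsilon}
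\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Stochastic Jacobi fields for non-local harmonic maps\\ without infinitesimal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okazaki showed that the derivative of a non-local harmonic map along an infinitesimal symmetry of the Dirichlet form defines a discontinuous martingale on the tangent bundle of the target, provided this derivative is locally bounded and locally of finite energy. For a large class of jump processes on compact manifolds, we remove both the symmetry and the hypotheses on the derivative. Every continuous harmonic map into a properly embedded target is smooth, and its differential gives such a martingale for every initial point and direction. The class contains the processes generated by fractional Laplacians. In dimension at least two it also contains every isotropic L\'evy process which has all exponential moments and is not compound Poisson. For the latter we obtain derivative formulas in all directions, including the pure jump case. For arbitrary Dirichlet forms, we show that the finite energy hypothesis in Okazaki's theorem is redundant.
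\end{abstract}

\noindent{\bf MSC2020 Subject Classifications: 58J65, 60J46, 58E20}

\section{Introduction and main results}

A harmonic map between Riemannian manifolds sends Brownian motion to a martingale on the target. Differentiating this martingale with respect to the starting point gives a martingale on the tangent bundle. These stochastic Jacobi fields, studied by Arnaudon and Thalmaier \cite{AT98}, lead to derivative formulas and gradient estimates. They exist on any domain manifold and in any direction. They also require nothing of the map beyond continuity, because continuous harmonic maps are smooth. Probabilistic proofs of this last fact were given in \cite{Ken94,ALT99,Pic00}.

Harmonic maps for non-local energies go back to Da Lio and Rivi\`ere \cite{DR11}. Their regularity has been investigated mostly on Euclidean domains, for the square root of the Laplacian \cite{MS15} or for sphere-valued maps \cite{MPS21,KNS26,BC26}. Okazaki \cite{Oka24} identified them with the maps sending the associated jump process to discontinuous martingales in the sense of Picard \cite{Pic91}, and in \cite{Oka26} constructed stochastic Jacobi fields along these martingales. That construction differentiates the map $u$ along a vector field $\cH$ commuting with the generator, and it takes the regularity of $\cH u$ as a hypothesis. In the examples on manifolds $\cH$ is a Killing field, and a compact manifold of negative Ricci curvature, for instance, has no nonzero Killing field. The purpose of this article is to recover, for jump processes, both features of the classical theory.

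We first recall the martingales in question. Let $M$ be a properly embedded submanifold of $\R^d$ with second fundamental form $\II$. Let $\Pi_x$ be the orthogonal projection onto $T_xM$ and $\Pi_x^\perp=I-\Pi_x$. Jumps on $M$ are measured by the connection rule $\gamma(x,y)=\Pi_x(y-x)$, and jumps on $TM$ by its complete lift $\gcl$. We only need the following description of the resulting martingales; see \cite[Corollary 2.4 and Remark 5.5]{Oka26}.

\begin{dfn}
An $M$-valued semimartingale $X$ is a $\gamma$-martingale if $\int\Pi_{X_-}dX$ is a local martingale. A $TM$-valued semimartingale $(X,J)$ is a $\gcl$-martingale if $X$ is a $\gamma$-martingale and, for every vector field $\cX$ on $M$, the process
\begin{equation}\label{jac}
\int\langle\cX(X_-),dJ\rangle+\int\langle\II(\cX(X_-),J_-),dX\rangle
\end{equation}
is a local martingale.
\end{dfn}

Next, let $E$ be an $m$-dimensional Riemannian manifold with volume measure $\bdm$. Let $(\cE,\cF)$ be a regular Dirichlet form on $L^2(E;\bdm)$ without killing, with generator $\cL$, jump measure $\sJ$ and Hunt process $Z$. For an open set $D$ we use the spaces $\cF^D$, $\cF^D_e$, $\cF^D_{loc}$ of \cite{FOT}, and $\tau_D$ is the exit time. Following \cite{Chen09}, we consider two conditions on a function $u$, required for all open sets $D_1\Subset D_2\Subset D$.
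\begin{description}
\item[(A)] $\int_{D_1\times(E\setminus D_2)}|u(w)|\,\sJ(dzdw)<\infty$.
\item[(B)] $\mathbf 1_{D_1}\Ex_\cdot[((1-\phi)|u|)(Z_{\tau_{D_1}})]\in\cF_e^{D_1}$, where $\phi\in\cF\cap C_0(D)$, $0\le\phi\le1$ and $\phi=1$ on $D_2$.
\end{description}
Let $u\colon E\to M$ have components in $\cF^D_{loc}\cap L^\infty_{loc}(D)$ satisfying (A) and (B). It is called \emph{$\cE$-harmonic on $D$} if $\cE(u,\Pi_u\phi)=0$ for every $\phi$ supported in $D$ with components in a special standard core. By \cite{Oka24} (see \cite[Theorem 1.5]{Oka26}), for quasi-continuous $u$ this is equivalent to the following property:
\begin{equation}\label{char}
u(Z)^{\tau_{D_1}}\text{ is a $\gamma$-martingale under $\Prob_z$ for q.e. $z$, for each }D_1\Subset D.
\end{equation}
The symmetry assumption of \cite{Oka26} on a smooth vector field $\cH$ reads as follows.
\begin{description}
\item[(C)] $C_0^\infty(E)$ is an operator core of $\cL$, and $\cH\cL\phi=\cL\cH\phi$ in $L^2$ for $\phi\in C_0^\infty(E)$. Moreover $\int(\cH f)g\,d\bdm=-\int f\,\cH g\,d\bdm$ whenever $f,g,\cH f,\cH g\in L^1_{loc}$ and $fg,(\cH f)g,f\cH g\in L^1$.
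\end{description}

\begin{thm}[{\cite[Theorem 1.6]{Oka26}}]\label{old}
Assume (C). Let $u$ be $\cE$-harmonic on $D$. Suppose that the distributional derivative $\cH u$ belongs to $\cF^D_{loc}\cap L^\infty_{loc}(D)$ and satisfies (A) and (B). Then, for $D_1\Subset D$, the process $(u,\cH u)(Z)^{\tau_{D_1}}$ is a $\gcl$-martingale under $\Prob_z$ for q.e. $z$.
\end{thm}

We replace (C) by conditions which involve no symmetry. Suppose that $E$ is compact and connected, and embed it in a Euclidean space. Suppose also that $Z$ is a conservative Feller process with transition function $p_t$.
\begin{description}
\item[(F)] The Feller generator $\cL$ maps $C^\infty(E)$ into itself, and $\|\cL f\|_\infty\le C\|f\|_{C^2}$. The manifold is covered by charts $U$ with the following property. On one filtered probability space there are copies $Z^z$ of $Z$ started at $z\in U$, all Markov for the common filtration, such that $z\mapsto Z^z$ is smooth with bounded derivatives for each of the norms $\|\sup_{t\le T}|\cdot|\|_{L^p}$, $p,T<\infty$.
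\item[(S)] For each such $U$, each $k\ge1$, $T\in(0,1]$ and $\eta>0$, there is an event $\Lambda$ with $\Prob(\Lambda^c)\le\eta$ such that $Rf(z)=\Ex[f(Z^z_T);\Lambda]$ defines a bounded operator $C(E)\to C^k(U)$.
\end{description}
For maps which are harmonic only on a part of $E$ we use a quantitative form of (S).
\begin{description}
\item[(S$'$)] The L\'evy system of $Z$ is $j(z,w)\bdm(dw)dt$, with $j$ positive and smooth off the diagonal. For each $k\ge0$ there are $C,N$ such that $|\nabla_z^kj(z,w)|\le Cd(z,w)^{-N}$ and $\|p_tf\|_{C^k}\le Ct^{-N}\|f\|_\infty$ for $t\le1$.
\end{description}
The role of $\cH(Z)$ is taken over by the following processes.

\begin{dfn}
A \emph{lift} of $Z$ is an adapted c\`adl\`ag $TE$-valued process $W$ whose base point is a copy of $Z$, Markov for the given filtration, such that $\sup_{s\le t}|W_s|$ has all moments for each $t$ and
\[
df(W_t)-\int_0^t(d\cL f)(W_s)\,ds
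\]
is a martingale for every $f\in C^\infty(E)$.
\end{dfn}

Under (C), the process $\cH(Z)$ is a lift. We can now state the main result.

\begin{thm}\label{main}
Assume (F). Let $u$ be $\cE$-harmonic and continuous on an open set $D$. Suppose that either
\begin{center}
(a) $D=E$ and (S) holds,\qquad or\qquad (b) (S$'$) holds.
\end{center}
Then the following statements hold.
\begin{enumerate}
\item[(1)] The map $u$ is smooth on $D$.
\item[(2)] For every $z\in E$ and $v\in T_zE$ there is a lift with $W_0=v$.
\item[(3)] In case (a), $(u(Z),du(W))$ is a $\gcl$-martingale for every lift $W$. In case (b), if $u\in W^{1,q}(E)$ for some $q>1$, the same is true of $(u(Z),du(W))^{\tau_{D_1}}$ for every $D_1\Subset D$ and every lift started over $D_1$.
\end{enumerate}
\end{thm}

There is no exceptional set of starting points and no curvature or smallness condition on $M$. The Sobolev hypothesis in (3) is used only to control $du$ at the position to which $Z$ jumps when it leaves $D_1$. The hypotheses on the process are verified in the next theorem.

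\begin{thm}\label{examples}
On every compact connected Riemannian manifold, (F) and (S) hold for
\begin{enumerate}
\item[(I)] the subordinated Brownian motion with generator $-\varphi(-\Delta/2)$, where $\varphi$ is any unbounded Bernstein function with $\varphi(0)=0$;
\item[(II)] the isotropic L\'evy process with Brownian coefficient $\sigma\ge0$ and L\'evy measure $\nu$, provided that $m\ge2$, that $\sigma>0$ or $\nu$ is infinite, and that $\int_{|a|>1}e^{c|a|}\nu(da)<\infty$ for all $c$.
\end{enumerate}
For the fractional Laplacian of any order $\alpha\in(0,2)$, condition (S$'$) holds as well.
\end{thm}

In (II) the measure $\nu$ may be singular, and its mass may diverge arbitrarily slowly at the origin. Theorem \ref{main} fails for some compound Poisson processes, and it fails for discontinuous maps (Subsection \ref{sharp}). For the processes (II), Theorem \ref{formula} gives derivative formulas in every direction, also when $\sigma=0$. The formula of \cite[Theorem 5.7]{Oka26} requires $\sigma>0$ and a Killing direction, and its right-hand side still contains $\cH u$.

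Theorem \ref{main} does not apply to every form allowed in Theorem \ref{old}, and we have not determined how far the moment condition in (II) can be relaxed. In the full generality of Theorem \ref{old}, with $E$ possibly non-compact, we prove the following.

\begin{thm}\label{general}
Assume (C). Let $u\in L^1_{loc}(E)$ be $\cE$-harmonic on $D$. If $\cH u\in L^1_{loc}(E)\cap L^\infty_{loc}(D)$ satisfies (A), then $\cH u\in\cF^D_{loc}$. Hence the hypothesis $\cH u\in\cF^D_{loc}$ can be deleted from Theorem \ref{old}.
\end{thm}

The article is organized as follows. Section \ref{ito} contains estimates for quadratic variations. In Section \ref{proofs} we prove Theorems \ref{main} and \ref{general}. For smoothness, we start $Z$ from $k+1$ equally spaced points and show that, in small time, the drift of the $k$-th difference of the image martingales is a small perturbation. Section \ref{exs} proves Theorem \ref{examples} and gives the counterexamples. Section \ref{transport} treats damped transports and derivative formulas.

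For a semimartingale $Y$ which is constant after a bounded time, we write $Y^*=\sup_t|Y_t|$, $[Y]_t=\sum_i[Y^i,Y^i]_t$ with $[Y]_0=0$, and $[Y]=[Y]_\infty$. Total variation is denoted by $\Var$, and the norm of $L^p(\Prob)$ by $\|\cdot\|_p$.

\section{It\^o calculus for differences of discontinuous martingales}\label{ito}

Fix a compact set $M_0\subset M$ and a map $\bi\in C_0^\infty(\R^d;\R^d)$ which agrees with the nearest point projection near $M_0$. Then $\bi(x)=x$ and $D\bi(x)=\Pi_x$ on $M_0$. Put
\[
\Gamma(x,y)=\int_0^1(1-s)D^2\bi(x+s(y-x))\,ds .
\]
This function and all its derivatives are bounded. If $X$ is an $\R^d$-valued semimartingale stopped at a time $\tau>0$, with $X_t\in M_0$ for $t<\tau$, then It\^o's formula takes the form
\begin{equation}\label{itoproj}
\bi(X)=X_0+\int\Pi_{X_-}dX+\int\Gamma(X_-,X)\,d[X,X].
\end{equation}
Thus a $\gamma$-martingale is a local martingale plus a term which is quadratic in $dX$. The next two lemmas control such terms. In both, $\cM$ is a local martingale, $A$ has finite variation, and $\cM_0=A_0=0$.

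\begin{lem}\label{moments}
Let $X=X_0+\cM+A$ be stopped at a bounded time $\tau>0$. Let $c\ge1$ and $0<\kappa\le1/(4c)$. Suppose that $|X|\le c$, that $|X_t-x_0|\le\kappa$ for $t<\tau$, and that $|dA|\le c(d[X]+dA')$ for an increasing process $A'$ with $0\le A'\le\kappa$. Then
\[
\Ex[X]\le2\Ex|X_\tau-x_0|^2+4c\kappa^2,\qquad\|[X]\|_p\le C(p,c)\quad(p<\infty).
\]
\end{lem}

\begin{proof}
By It\^o's formula,
\[
d|X-x_0|^2\ge2\langle X_--x_0,d\cM\rangle+\tfrac12d[X]-2c\kappa\,dA'.
\]
After localization we obtain, for every stopping time $S\le\tau$,
\[
\Ex\bigl([X]_\tau-[X]_S\mid\cF_S\bigr)\le2\Ex\bigl(|X_\tau-x_0|^2\mid\cF_S\bigr)+4c\kappa^2 .
\]
The first assertion is the case $S=0$. Since the jumps of $X$ are bounded by $2c$, we also have $\Ex([X]_\infty-[X]_{S-}\mid\cF_S)\le C(c)$ for all $S$. The energy inequality for increasing processes \cite[Chapter VI]{DM82} then gives $\Ex[X]^n\le n!\,C(c)^n$.
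\end{proof}

\begin{lem}\label{bracket}
Let $Y=Y_0+\cM+A$ be constant after a bounded time. Let $p\ge2$ and $[Y]^{1/2}\in L^p$. If $\Var(A)\le\beta[Y]^{1/2}+\rho$ for nonnegative random variables $\beta,\rho$, then
\[
\|[Y]^{1/2}\|_p\le C_p\bigl(\|(1+\beta)Y^*\|_p+\|\rho\|_p\bigr).
\]
\end{lem}

\begin{proof}
We have $[Y]=|Y_\infty|^2-|Y_0|^2-2\int\langle Y_-,d\cM+dA\rangle$ and $[\cM]^{1/2}\le[Y]^{1/2}+\Var(A)$. The Burkholder--Davis--Gundy inequality yields
\[
\|[Y]\|_{p/2}\le\|Y^*\|_p^2+C_p\bigl\|Y^*\bigl((1+\beta)[Y]^{1/2}+\rho\bigr)\bigr\|_{p/2}.
\]
Put $x=\|[Y]^{1/2}\|_p<\infty$ and $y=\|(1+\beta)Y^*\|_p+\|\rho\|_p$. By H\"older's inequality $x^2\le C_p(y^2+xy)$, and the claim follows.
\end{proof}

For a finite sequence $x=(x_i)$ put $(\delta x)_i=x_{i+1}-x_i$, and let $|\delta^lx|$ be the largest norm of an $l$-th difference. The Leibniz rule is
\[
\delta^j(xy)_i=\sum_{l=0}^j\binom jl(\delta^lx)_i(\delta^{j-l}y)_{i+l}.
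\]
We also need a chain rule.

\begin{lem}\label{chain}
For a smooth function $G$ on a Euclidean space and $j\ge1$,
\[
|\delta^jG(x)|\le C\|G\|_{C^j}\sum_{n\ge1}\ \sum_{\substack{l_1+\dots+l_n=j\\ l_1,\dots,l_n\ge1}}|\delta^{l_1}x|\cdots|\delta^{l_n}x| .
\]
\end{lem}

\begin{proof}
Write $\delta G(x)_i=G_1(x_i,x_{i+1})(\delta x)_i$, where $G_1(x,y)=\int_0^1DG(x+s(y-x))ds$. Apply $\delta^{j-1}$, the Leibniz rule, and the induction hypothesis for $G_1$ and the sequence $((x_i,x_{i+1}))_i$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{proofs}

\subsection{Smoothness}

We work under the hypotheses of Theorem \ref{main}. Fix $k\ge1$ and assume that $u\in W^{k-1,\infty}_{loc}(D)$, which is true for $k=1$. We shall prove that $u\in W^{k,\infty}_{loc}(D)$. Part (1) then follows by induction.

Identify a chart $U$ of (F) with a subset of $\R^m$, and fix a closed ball $\bB\subset U\cap D$ of radius at most $1$. Below, $C$, $C_p$ and $N$ may increase from line to line. They may depend on $u$, $k$ and $\bB$, but not on the parameters $z_0,z,h,r,\ep,\eta,\kappa$. The exponent $N$ does not depend on $p$.

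Put $\delta_hf(z)=f(z+h)-f(z)$. For $f\in C(E)$ and $0<\ep\le1$ define
\[
K_j(f,\ep)=\inf\{\|f-\psi\|_\infty+\ep^j\|\psi\|_{C^j}:\psi\in C^\infty(E)\}.
\]
By mollification, $K_j(f,\ep)\le C\ep^j\|f\|_{W^{j,\infty}}$. Conversely, if $K_j(f,\ep)=O(\ep^j)$, then $f$ is a uniform limit of functions bounded in $C^j$, so that $f\in W^{j,\infty}(E)$.

\begin{lem}\label{modulus}
(i) Let $1\le j\le k$, $|h|\le1$ and $z,z+jh\in\bB$. With the differences acting on the starting point,
\[
\Bigl\|\sup_{t\le1}|\delta_h^jf(Z^z_t)|\Bigr\|_p\le C_pK_j(f,|h|).
\]
(ii) Let $r\le1$ and let $\chi$ be a smooth function with $|\nabla^l\chi|\le Cr^{-l}$ for $0\le l\le k$. If the $k\ep$-neighbourhood of $\operatorname{supp}\chi$ lies in $\bB$, then
\[
K_k(\chi u,\ep)\le C\sup\{|\delta_h^ku(z)|:z\in\operatorname{supp}\chi,\ |h|\le\ep\}+Cr^{-k}\ep^k .
\]
\end{lem}

\begin{proof}
(i) By (F), $\|\sup_{t\le1}|\delta_h^lZ_t^z|\|_p\le C_p|h|^l$. Write $f=(f-\psi)+\psi$. Bound the first part by its supremum, and apply Lemma \ref{chain} to an extension of $\psi$ to the ambient space.

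(ii) For $f\in C_0(\R^m)$ there is a smooth $\psi$ with
\[
\|f-\psi\|_\infty+\ep^k\|\psi\|_{C^k}\le C\sup_{|h|\le\ep}\|\delta_h^kf\|_\infty+C\ep^k\|f\|_\infty .
\]
This is the Johnen--Scherer equivalence of $K$-functionals and moduli of smoothness \cite[Chapter 5, Theorem 4.12]{BS88}. Apply it to $f=\chi u$, and multiply $\psi$ by a fixed function in $C_0^\infty(U)$ equal to $1$ on $\bB$. In the Leibniz expansion of $\delta_h^k(\chi u)$, every term other than $\chi\,\delta_h^ku$ is at most $Cr^{-k}|h|^k$ by the induction hypothesis.
\end{proof}

Let $B(z_0,4r)\subset\bB$. In case (a) put $f=u$. In case (b) put $f=\chi u$, where $\chi\in C_0^\infty(B(z_0,3r))$ satisfies $0\le\chi\le1$, $\chi=1$ on $B(z_0,2r)$ and $|\nabla^l\chi|\le Cr^{-l}$. In both cases $\|f\|_\infty\le C$ and $\|f\|_{W^{k-1,\infty}}\le Cr^{-N}$. The main estimate is the following.

\begin{prop}\label{key}
For every $\eta>0$ there is $r_\eta>0$ such that, for $r\le r_\eta$ and $0<k|h|\le r/4$,
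\[
|\delta_h^ku(z_0)|\le\eta K_k(f,|h|)+C(\eta,r)|h|^k .
\]
The constant $C(\eta,r)$ does not depend on $z_0$ or $h$. In case (b) we may take $C(\eta,r)=C_\eta r^{-N}$, with $N\ge k$ independent of $\eta$.
\end{prop}

\begin{proof}
Fix $h$. Since $u$ is continuous, it is enough to bound $|\delta_h^ku(z)|$ by the right-hand side for a.e. $z\in B(z_0,r/4)$. We may therefore assume that none of the points $z_i=z+ih$, $0\le i\le k$, is exceptional for \eqref{char}, where $D_1$ is the interior of $\bB$. Each $Z^{z_i}$ is Markov for the common filtration, so local martingales of its own filtration remain local martingales in the common one.

Let $\kappa\in(0,1)$ be small. Take $r$ so small that the oscillation of $u$ on every ball of radius $r$ in $\bB$ is at most $\kappa$. Let $\tau'$ be the first time at which one of the $Z^{z_i}$ leaves $B(z_0,r)$. For $T\le1$, to be chosen, put
\[
\tau=T\wedge\tau',\qquad X^i=f(Z^{z_i})^\tau .
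\]

\emph{Step 1: the equation.} Take $M_0=u(E)$ in case (a) and $M_0=u(\bB)$ in case (b). We claim that $X^i=u(z_i)+\cM^i+A^i$, where $\cM^i$ is a local martingale and
\begin{equation}\label{drift}
A^i=\int\Gamma(X^i_-,X^i)\,d[X^i,X^i]+\int_0^{\cdot\wedge\tau}\bigl(D\bi(X^i_s)g_1(Z_s^{z_i})+g_2(Z_s^{z_i})\bigr)ds .
\end{equation}
Here $g=(g_1,g_2)$ is smooth on $E$ and $\|g\|_{C^k}\le Cr^{-N}$.

In case (a) this is \eqref{itoproj}, with $g=0$. In case (b), $X^i$ differs from the $\gamma$-martingale $\hat X^i=u(Z^{z_i})^\tau$ only by its last jump. Hence \eqref{itoproj} gives
\begin{align*}
X^i={}&u(z_i)+\int\Pi_{\hat X^i_-}d\hat X^i+\int\Gamma(X^i_-,X^i)\,d[X^i,X^i]\\
&+\sum_{s\le\cdot\wedge\tau}\bigl(\Pi_{X^i_{s-}}(f-u)(Z^{z_i}_s)+(f-\bi\circ f)(Z_s^{z_i})\bigr).
\end{align*}
The functions $f-u$ and $f-\bi\circ f$ vanish on $B(z_0,2r)$. Their $L^1(E)$ norms are at most $C$, because (A) and the positivity of $j$ imply $u\in L^1(E)$. The compensator of the sum is therefore the last term of \eqref{drift}, with
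\[
g_1(\cdot)=\int(f-u)(w)j(\cdot,w)\,\bdm(dw),\qquad g_2(\cdot)=\int(f-\bi\circ f)(w)j(\cdot,w)\,\bdm(dw)
\]
on $B(z_0,r)$. We multiply these functions by a cut-off supported in $B(z_0,3r/2)$, and the bound on $g$ follows from (S$'$). This proves the claim.

Apply Dynkin's formula to a function with values in $[0,1]$, equal to $0$ on $B(z_0,r/2)$ and to $1$ outside $B(z_0,r)$. This gives $\Prob(\tau'\le T)\le CTr^{-2}$. We can thus choose $T=C^{-1}\kappa r^N$ so that
\begin{equation}\label{small}
\Prob(\tau'\le T)\le\kappa,\qquad T\|g\|_\infty\le\kappa .
\end{equation}

\emph{Step 2: the quadratic variation is small.} For $0\le j\le k$, let $Y^{(j)}$ be the vector formed by all $j$-th differences of $(X^0,\dots,X^k)$. Define $A^{(j)}$ from $(A^0,\dots,A^k)$ in the same way, and put
\[
a_j=(Y^{(j)})^*,\qquad b_j=[Y^{(j)}]^{1/2}.
\]
If $\kappa$ is small enough, Lemma \ref{moments} applies to each $X^i$ with $x_0=u(z_0)$. We have $|X^i_\tau-x_0|\le\kappa$ unless $\tau'\le T$. Using \eqref{small}, and $\Ex b_0^4\le(\Ex b_0^2)^{1/2}(\Ex b_0^6)^{1/2}$, we obtain
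\begin{equation}\label{b0}
\|b_0\|_p\le C_p,\qquad\|b_0\|_2^2\le C\kappa,\qquad\|b_0\|_4^2\le C\kappa^{1/4}.
\end{equation}
In particular every $b_j\le Cb_0$ has all moments.

\emph{Step 3: differences of the drift.} Let $c_j$ be the supremum over $t\le1$ of the $j$-th differences of $(g(Z^{z_i}_t))_i$. Write $K=K_k(f,|h|)$. By Lemma \ref{modulus}(i),
\begin{equation}\label{aj}
\begin{gathered}
\|a_k\|_p\le C_pK,\qquad\|a_j\|_p\le C_pr^{-N}|h|^j\quad(1\le j<k),\\
\|c_j\|_p\le C_pr^{-N}|h|^j\quad(0\le j\le k).
\end{gathered}
\end{equation}
Apply $\delta^j$, $j\ge1$, to \eqref{drift}. By the Leibniz rule and the Kunita--Watanabe inequality, the variation of the first integral is at most
\[
C\sum_{l+l'+l''=j}\sup_t|\delta^l\Gamma(X_{t-},X_t)|\;b_{l'}\,b_{l''}.
\]
We expand the differences of $\Gamma(X_-,X)$, and those of $D\bi(X)$ in the second integral, by Lemma \ref{chain}. Separating the terms which contain $a_j$ or $b_j$, we get
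\begin{equation}\label{varA}
\Var(A^{(j)})\le C(b_0^2+\kappa)a_j+Cb_0b_j+\rho_j .
\end{equation}
Here $\rho_j$ is $C$ times a finite sum of products of the variables $a_l$ ($1\le l<j$), $b_l$ ($0\le l<j$) and $c_l$ ($0\le l\le j$). In each product the indices add up to $j$, and the number of factors is bounded in terms of $k$.

Lemma \ref{bracket}, \eqref{b0} and \eqref{varA} give
\[
\|b_j\|_p\le C_p(\|a_j\|_{2p}+\|\rho_j\|_p),\qquad p\ge2 .
\]
By \eqref{aj}, H\"older's inequality and induction on $j$, we have $\|\rho_j\|_p\le C_pr^{-N}|h|^j$ for $j\le k$, and $\|b_j\|_p\le C_pr^{-N}|h|^j$ for $j<k$. Consequently $\|b_k\|_2\le CK+Cr^{-N}|h|^k$. Inserting this and \eqref{b0} in \eqref{varA}, we find
\begin{equation}\label{EA}
\Ex\Var(A^{(k)})\le C\kappa^{1/4}K+Cr^{-N}|h|^k .
\end{equation}

\emph{Step 4: the linear part.} Since $Y^{(k)}$ is bounded and $A^{(k)}$ has integrable variation, $Y^{(k)}-A^{(k)}$ is a uniformly integrable martingale. Thus
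\[
\delta_h^ku(z)=\Ex Y^{(k)}_\tau-\Ex A^{(k)}_\tau .
\]
In case (a) take $\Lambda$ and $R$ from (S), with $\Prob(\Lambda^c)\le\kappa$. In case (b) take for $\Lambda$ the whole probability space, so that $R=p_T$. On $\Lambda\cap\{\tau=T\}$ we have $Y_\tau^{(k)}=\delta_h^kf(Z_T^z)$. By Lemma \ref{modulus}(i), \eqref{small} and the Cauchy--Schwarz inequality,
\[
|\Ex Y^{(k)}_\tau-\delta_h^kRf(z)|\le C\kappa^{1/2}K .
\]
Together with \eqref{EA} this gives
\[
|\delta_h^ku(z)|\le C\kappa^{1/4}K+C\bigl(r^{-N}+\|R\|_{C\to C^k}\bigr)|h|^k .
\]
Choose $\kappa$ with $C\kappa^{1/4}\le\eta$. In case (b), (S$'$) and the choice of $T$ give $\|R\|_{C\to C^k}\le C_\eta r^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
In case (a), take a finite partition of unity $\{\chi_l\}$ with each $\chi_l$ supported in the interior of a ball $\bB_l$ as above. Apply Lemma \ref{modulus}(ii) to each $\chi_l$, and Proposition \ref{key} with a fixed small $r$. For small $\ep$ we obtain
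\[
K_k(u,\ep)\le\sum_lK_k(\chi_lu,\ep)\le C\eta K_k(u,\ep)+C'\ep^k ,
\]
where $C$ is independent of $\eta$ and $C'$ is independent of $\ep$. Taking $C\eta\le1/2$ gives $u\in W^{k,\infty}(E)$.

In case (b), fix the exponent $N$ of Proposition \ref{key}. Let $\rho(z)$ be the distance from $z$ to $\partial\bB$. For $\ep\le1$ put
\[
\Phi(\ep)=\sup\{\rho(z)^N|\delta_h^ku(z)|:z\in\bB,\ |h|\le\ep,\ k|h|\le\rho(z)\}<\infty .
\]
Given such $z_0$ and $h$, let $r=c\rho(z_0)$ with $c=\min(r_\eta,1/8)$. If $k\ep>r/4$, then
\[
\rho(z_0)^N|\delta_h^ku(z_0)|\le C_\eta\ep^N\le C_\eta\ep^k .
\]
Otherwise $\rho\ge\rho(z_0)/2\ge k\ep$ on $B(z_0,3r)$, and Proposition \ref{key} and Lemma \ref{modulus}(ii) give
\[
\rho(z_0)^N|\delta_h^ku(z_0)|\le C2^N\eta\,\Phi(\ep)+C_\eta\ep^k .
\]
Choosing $C2^N\eta\le1/2$, we conclude that $\Phi(\ep)=O(\ep^k)$. By Lemma \ref{modulus}(ii) again, $\chi u\in W^{k,\infty}$ for every smooth $\chi$ supported in the interior of $\bB$. This completes the induction.
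\end{proof}

\begin{rem}
The proof in case (b) also applies to $(-\Delta)^{\alpha/2}$ on $\R^m$. One takes $Z^z=z+Z^0$ and works with bounded functions. The bound on $g$ follows from (A), which gives $\int|u(w)|(1+|w|)^{-m-\alpha}dw<\infty$. Hence continuous fractional harmonic maps on Euclidean domains are smooth, for all $\alpha\in(0,2)$ and all properly embedded targets. For spheres, and for $\alpha=1$, compare \cite{MPS21,MS15}.
\end{rem}

\subsection{The martingale property}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
For $f\in C^\infty(E)$, the process $f(Z^z)-\int\cL f(Z^z_s)ds$ is a martingale. By (F) it can be differentiated in $z$ in every $L^p$. Hence $W=\partial_vZ^z$ is a lift with $W_0=v$. This proves (2).

Let $W$ be any lift, and put $X=u(Z)$ and $J=du(W)$. Let $\tau=\infty$ in case (a) and $\tau=\tau_{D_1}$ in case (b). We claim that
\begin{equation}\label{drifts}
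X^\tau-\int_0^{\cdot\wedge\tau}\cL u(Z_s)\,ds\quad\text{and}\quad J^\tau-\int_0^{\cdot\wedge\tau}(d\cL u)(W_s)\,ds
\end{equation}
are martingales. In case (a) this holds because $u\in C^\infty(E)$.

In case (b), fix a Borel version of $du$ which is tangent to $M$ everywhere and is the classical differential on $D$. Take $\chi\in C_0^\infty(D)$ equal to $1$ near $\overline{D_1}$, and put $u'=(1-\chi)u$. Near $\overline{D_1}$ we define the smooth function
\[
\cL u=\cL(\chi u)+\int u'(w)j(\cdot,w)\,\bdm(dw).
\]
Choose smooth $u_n'\to u'$ in $W^{1,q}(E)$, all vanishing on one neighbourhood of $\overline{D_1}$. The claim holds for $\chi u+u_n'$, and $\cL(\chi u+u'_n)\to\cL u$ in $C^1(\overline{D_1})$. By the L\'evy system formula,
\[
\Ex\bigl[(|u_n'-u'|^q+|du_n'-du'|^q)(Z_{t\wedge\tau})\bigr]\le Ct\|u_n'-u'\|_{W^{1,q}}^q .
\]
Since $\sup_{s\le t}|W_s|$ has all moments, H\"older's inequality allows us to pass to the limit in $L^1$. This proves the claim.

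For q.e. starting point, \eqref{char} and \eqref{drifts} show that $\int_0^{\cdot\wedge\tau}(\Pi_u\cL u)(Z_s)ds$ is a local martingale, and hence zero. By continuity,
\begin{equation}\label{normal}
\Pi_u\cL u=0\quad\text{everywhere on }D .
\end{equation}
Therefore $X^\tau$ is a $\gamma$-martingale for every starting point in question. Now let $\cX$ be a vector field on $M$. We have $d(\cX\circ u)(W)=\nabla_J\cX+\II(J,\cX)$, and $\cL u$ is normal to $M$. So the drift of the stopped process \eqref{jac} has density
\begin{equation}\label{lin}
\langle\cX(X),(d\cL u)(W)\rangle+\langle\II(\cX(X),J),\cL u(Z)\rangle=\bigl(d\langle\cX\circ u,\cL u\rangle\bigr)(W)=0 .
\end{equation}
This proves (3).
\end{proof}

\subsection{General Dirichlet forms}

We use difference quotients along the local flow $\Phi_s$ of $\cH$. Three facts from \cite{Oka26} are needed, under the hypotheses of Theorem \ref{general}.
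\begin{itemize}
\item For $G\Subset E$ and small $s$, composition with $\Phi_s$ preserves $\cE$ and the $L^2$ norm on $\cF^G$ (Lemma 3.6 there).
\item For $D_1\Subset D$, we have $\cE(u,\psi)=0$ for all bounded $\psi\in\cF^{D_1}$ with $\psi=\Pi_u\psi$ (Proposition 3.4 there, and the decomposition preceding it).
\item For $\psi\in C_0^\infty(E)$, the measures $\int_z\psi(z)\sJ(dzdw)$ and $\cL\psi(w)\bdm(dw)$ agree away from $\operatorname{supp}\psi$ (proof of Lemma 3.5 there).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{general}]
Take $D_0\Subset D_1\Subset D_2\Subset D$ and $\phi\in C_0^\infty(D)$ equal to $1$ near $\overline{D_2}$. Put $f=\phi u\in\cF$ and $g=u-f$. We use quasi-continuous versions throughout. For bounded $\psi\in\cF^{D_1}$ the Beurling--Deny formula gives
\begin{equation}\label{split}
\cE(f,\psi)=\cE(u,\psi)+I_g(\psi),\qquad I_g(\psi)=\iint\langle\psi(z),g(w)\rangle\,\sJ(dzdw).
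\end{equation}
We shall use the inequality $|\Pi_x^\perp(y-x)|\le C|y-x|^2$, valid for $x,y$ in a compact subset of $M$.

First we show that
\begin{equation}\label{normalbd}
|\cE(u,\psi)|\le C\|\Pi_u^\perp\psi\|_\infty .
\end{equation}
We may assume that $\psi=\Pi_u^\perp\psi$. The integrand in the jump part of $\cE(u,\psi)$ is then the symmetrization of $\langle\Pi^\perp_{u(z)}(u(z)-u(w)),\psi(z)\rangle$. This vanishes for $z\notin D_1$. It is at most $C\|\psi\|_\infty|f(z)-f(w)|^2$ for $w\in D_2$, and at most $C\|\psi\|_\infty(1+|u(w)|)$ otherwise. These bounds are integrable, by $f\in\cF$ and (A).

For the strongly local part, let $Q$ be a smooth extension of $\Pi^\perp$, so that $\psi=Q(u)\psi$. The chain rule for energy measures gives
\[
\sum_id\mu^c_{\langle u^i,\psi^i\rangle}=\sum_{i,j}Q_{ij}(u)\,d\mu^c_{\langle u^i,\psi^j\rangle}+\sum_{i,j,l}\psi^j\partial_lQ_{ij}(u)\,d\mu^c_{\langle u^i,u^l\rangle}.
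\]
The first sum vanishes, as one sees by applying the chain rule to $u=\bi(u)$. The second has total mass at most $C\|\psi\|_\infty$. This proves \eqref{normalbd}.

Next we show that, for small $s>0$ and bounded $\psi\in\cF^{D_0}$,
\begin{equation}\label{tail}
|I_g(\psi\circ\Phi_{-s}-\psi)|\le Cs\|\psi\|_\infty .
\end{equation}
Both $g$ and $\cH g=(1-\phi)\cH u-u\cH\phi$ vanish on $D_2$ and satisfy (A). For $\psi\in C_0^\infty(D_1)$, condition (C) therefore gives
\[
I_g(\cH\psi)=\int\langle g,\cH\cL\psi\rangle\,d\bdm=-\int\langle\cH g,\cL\psi\rangle\,d\bdm=-I_{\cH g}(\psi).
\]
For $\psi\in C_0^\infty(D_0)$ it follows that
\[
I_g(\psi\circ\Phi_{-s}-\psi)=\int_0^sI_{\cH g}(\psi\circ\Phi_{-t})\,dt,
\]
which implies \eqref{tail}. For general $\psi$, approximate in $\cE_1$ by functions $\psi_n\in C_0^\infty(D_0)$ bounded by $C\|\psi\|_\infty$. Along a subsequence, $\psi_n$ and $\psi_n\circ\Phi_{-s}$ converge q.e. Since $\sJ$ does not charge polar sets, dominated convergence applies.

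Finally put $y=f\circ\Phi_s-f\in\cF$. As $\cH f$ is bounded, $\|y\|_\infty\le Cs$. Let $\zeta\in C_0^\infty(D_0)$ and $\psi=\zeta^2y$. By the invariance of $\cE$ and \eqref{split},
\[
\cE(y,\psi)=\cE(u,\psi\circ\Phi_{-s})-\cE(u,\psi)+I_g(\psi\circ\Phi_{-s}-\psi).
\]
Both $\psi$ and $\psi\circ\Phi_{-s}$ are bounded multiples of chords of $M$ of length $O(s)$ with one endpoint at $u$. Their normal components are thus $O(s^2)$. By \eqref{normalbd} and \eqref{tail}, $\cE(y,\zeta^2y)\le Cs^2$. The Beurling--Deny formula also gives
\[
\cE(\zeta y,\zeta y)\le\cE(y,\zeta^2y)+\|y\|_\infty^2\cE(\zeta,\zeta).
\]
So $\zeta y/s$ is bounded in $\cE_1$ as $s\downarrow0$. It converges to $\zeta\cH u$ in $L^2$, and therefore $\zeta\cH u\in\cF^{D_0}$.
\end{proof}

\section{Examples}\label{exs}

In the first two subsections we prove Theorem \ref{examples}. We use the standard theorem on differentiability of solutions of stochastic differential equations in the initial point \cite{BGJ87,FK85}. The solution is smooth in the sense of (F) if the drift and diffusion coefficients have bounded derivatives of all orders, and the compensated jump coefficient $c(x,a)$ satisfies $\int\|c(\cdot,a)\|_{C^k}^p\nu(da)<\infty$ for all $k$ and all $p\ge2$.

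\subsection{Subordinated Brownian motions}

Write $\varphi(x)=bx+\int_0^\infty(1-e^{-sx})\mu(ds)$. Unboundedness means that $b>0$ or $\mu$ is infinite. Let $q_s(z,w)$ be the kernel of $e^{s\Delta/2}$. The operator $\cL$ commutes with $\Delta$, so it preserves $C^\infty(E)$. The bound $\|e^{s\Delta/2}f-f\|_\infty\le C(s\wedge1)\|f\|_{C^2}$ gives $\|\cL f\|_\infty\le C\|f\|_{C^2}$.

The derivative of a Brownian flow at a heavy-tailed time need not be integrable, so we treat the large jumps separately. Let $S^0$ be the subordinator with drift $b$ and L\'evy measure $\mu|_{(0,1]}$, and let $\lambda=\mu((1,\infty))$. If $\lambda>0$, then
\[
k_z(w)=\lambda^{-1}\int_{(1,\infty)}q_s(z,w)\,\mu(ds)
\]
is a smooth positive probability kernel. Following Moser \cite{Mos65}, put $\bar k=1/\bdm(E)$ and let $\Psi(z,\cdot)$ be the time-one map of the time-dependent vector field
\[
\frac{\nabla(-\Delta)^{-1}(k_z-\bar k)}{(1-t)\bar k+tk_z},\qquad0\le t\le1 .
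\]
Then $\Psi$ is smooth on $E\times E$. By the continuity equation, $\Psi(z,\cdot)$ sends $\bar k\bdm$ to $k_z\bdm$.

Now run the gradient Brownian flow of the embedding of $E$ with the clock $S^0$. At the times of an independent Poisson process of rate $\lambda$, apply the maps $\Psi(\cdot,U_n)$, where the $U_n$ are independent and uniform on $E$. The resulting processes $Z^z$ have generator $\cL$ and are Markov for the filtration of all the noise used up to time $t$.

Let $n_T$ be the number of Poisson times in $[0,T]$, and condition on $S^0$ and on these times. The $j$-th derivative in $z$ obeys a linear equation whose inhomogeneous term is a polynomial in the lower derivatives. By Gronwall's lemma and induction on $j$, its supremum over $[0,T]$ has conditional $L^p$ norm at most $C\exp(C(S_T^0+n_T))$. Since $S^0_T+n_T$ has all exponential moments, (F) follows.

For (S), note that $S^0_T>0$ a.s., and take $\Lambda=\{S_T^0\ge s_0\}$ with $s_0$ small. Let $K$ be the operator with kernel $k_z(w)$. It commutes with the heat semigroup, so
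\[
R=\Ex[e^{S^0_T\Delta/2};\Lambda]\,e^{\lambda T(K-I)} ,
\]
and this maps $C(E)$ boundedly into $C^k(E)$.

For the fractional Laplacian, $\mu(ds)=cs^{-1-\alpha/2}ds$ and $j=\int q_s\,\mu(ds)$. The usual heat kernel bounds are $|\nabla_z^kq_s|\le Cs^{-(m+k)/2}e^{-d(z,w)^2/Cs}$ for $s\le1$, and $|\nabla_z^kq_s|\le C$ for $s\ge1$. They give $|\nabla_z^kj|\le Cd(z,w)^{-m-\alpha-k}$. If $S$ is the stable subordinator, they also give
\[
\|p_t\|_{C\to C^k}\le C\,\Ex[1+S_t^{-k/2}]\le Ct^{-k/\alpha},\qquad t\le1 .
\]
Thus (S$'$) holds.

\subsection{Isotropic L\'evy processes}\label{iso}

Let $\nu$ be a rotationally invariant L\'evy measure on $\R^m$, and let $L$ be the symmetric L\'evy process with Gaussian covariance $\sigma I$ and L\'evy measure $\nu$. Let $H_1,\dots,H_m$ be the canonical horizontal fields on the orthonormal frame bundle $\pi\colon O(E)\to E$, and let $\Exp(a)$ be the time-one map of $\sum a^iH_i$. Let $\Xi$ solve the Marcus equation $d\Xi=\sum H_i(\Xi)\diamond dL^i$, so that a jump $a$ of $L$ moves $\xi$ to $\Exp(a)\xi$. By \cite{AE00,AS21}, $Z=\pi(\Xi)$ is an $\bdm$-symmetric Feller process, with generator given by
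\[
(\cL f)\circ\pi=\frac\sigma2(\Delta f)\circ\pi+\frac12\int\bigl(f\circ\pi\circ\Exp(a)+f\circ\pi\circ\Exp(-a)-2f\circ\pi\bigr)\nu(da).
\]

Assume the conditions in (II). Embed $O(E)$ in a Euclidean space and extend the $H_i$ to compactly supported fields. Gronwall's lemma gives
\[
\|\Exp(a)-\mathrm{id}\|_{C^k}\le C|a|e^{C|a|},\qquad\Bigl\|\Exp(a)-\mathrm{id}-\sum a^iH_i\Bigr\|_{C^k}\le C|a|^2e^{C|a|}.
\]
The moment condition on $\nu$ now yields $\cL C^\infty(E)\subset C^\infty(E)$ and the smooth dependence of $\Xi$ on its initial frame. The bound $\|\cL f\|_\infty\le C\|f\|_{C^2}$ is Taylor's formula along geodesics. Starting $\Xi$ from a smooth local section of $O(E)$, we obtain (F).

If $\nu$ is finite and $\sigma>0$, let $\Lambda$ be the event that $L$ has no jump in $[0,s]$, with $s\le T$ small. Then $R=e^{-s\nu(\R^m)}e^{s\sigma\Delta/2}p_{T-s}$, and (S) holds. For infinite $\nu$ we need the following interpolation lemma.

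\begin{lem}\label{interp}
A family of operators which is uniformly bounded on $L^1(E)$ and on each $C^k(E)$, $k\ge0$, is uniformly bounded on each Sobolev space $H^s(E)$, $s>0$.
\end{lem}

\begin{proof}
Let $P_i$, $i\ge0$, be the smooth dyadic spectral projections of $\sqrt{-\Delta}$. They are uniformly bounded on $L^1$ and $L^\infty$. For even $k$ they satisfy $\|P_if\|_{C^k}\le C2^{ik}\|f\|_\infty$ and $\|P_if\|_\infty\le C2^{-ik}\|f\|_{C^k}$; see \cite[Section 2]{BGT04}. For $Q$ in the family, $P_jQP_i$ thus has norm at most $C$ on $L^1$, and at most $C\min(1,2^{-k(j-i)})$ on $L^\infty$. By the Riesz--Thorin theorem its norm on $L^2$ is at most $C\min(1,2^{-k(j-i)/2})$. Take $k>2s$ and apply Schur's test with the weights $2^{(j-i)s}$.
\end{proof}

Let $S_r$ be the spherical mean operator of radius $r$, that is, the average of $f(\exp_zr\theta)$ over unit vectors $\theta$. Fix a small $r_2$, less than the injectivity radius. By a theorem of Tsujishita \cite{Tsu76} (see also \cite{Sun81}), for $0<r\le r_2$ the operator $S_r$ is a Fourier integral operator of order $-(m-1)/2$. Its canonical relation is the union of the graphs of the geodesic flow at the times $\pm r$. Its phase and amplitude depend smoothly on $r$. Hence $S_r\colon H^s\to H^{s+(m-1)/2}$ is bounded, locally uniformly in $r$.

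Suppose that $\nu$ is infinite, and put
\begin{equation}\label{annulus}
\bA=\{a:r_1\le|a|\le r_2\},\qquad\lambda=\nu(\bA).
\end{equation}
Then $\lambda\to\infty$ as $r_1\to0$. Since $m\ge2$, the operator $\bar S=\lambda^{-1}\int_{\bA}S_{|a|}\nu(da)$ maps $H^s$ to $H^{s+1/2}$. Let $Q_t$ be the semigroup of the isotropic process with L\'evy measure $\nu|_{\bA^c}$ and the same $\sigma$. It is a contraction on $L^1$ by symmetry. By (F) it is bounded on each $C^k$, uniformly for $t\le1$. So Lemma \ref{interp} applies to it.

Fix $n>2k+m$, and let $\Lambda$ be the event that $L$ has at least $n$ jumps in $\bA$ during $[0,T]$. Conditioning on the first $n$ of these times, we find
\[
R=\int_{t_1+\dots+t_n\le T}\lambda^ne^{-\lambda(t_1+\dots+t_n)}\,Q_{t_1}\bar S\cdots Q_{t_n}\bar S\,p_{T-t_1-\dots-t_n}\,dt_1\cdots dt_n .
\]
Thus $R$ maps $L^2$ boundedly into $H^{n/2}\subset C^k$. Moreover $\Prob(\Lambda^c)\to0$ as $r_1\to0$. This proves (S), and completes the proof of Theorem \ref{examples}.

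\subsection{Counterexamples}\label{sharp}

\begin{ex}
Compound Poisson processes must be excluded. Let $E=\R^3/\mathbb Z^3$ and $\sigma=0$, and let $\nu$ be the uniform probability measure on $\{|a|=1/2\}$. Then (F) holds and $\cF=L^2(E)$. Let $\vartheta$ be a continuous, $1$-periodic, nowhere differentiable real function, and put
\[
u(z)=\exp\bigl(i(2\pi z_1+\vartheta(2z_1))\bigr)\in\mathbb S^1\subset\mathbb C .
\]
Under $\nu$ the coordinate $a_1$ is uniform on $[-1/2,1/2]$, and $u$ changes sign when $z_1$ increases by $1/2$. Hence $\int u(z+a)\nu(da)=0$, and $\cL u=-u$ is normal to $\mathbb S^1$. So $u$ is continuous, $\cE$-harmonic and nowhere differentiable.
\end{ex}

\begin{ex}
Continuity must be assumed; this example is known, see \cite{MPS21}. Consider the fractional Laplacian of order $\alpha<1$ and a small geodesic ball $G\subset E$. The map $u=(\mathbf 1_G-\mathbf 1_{E\setminus G},0)\in\mathbb S^1$ has finite energy. Every test function tangent along $u$ has vanishing first component, so $u$ is $\cE$-harmonic. Its distributional derivative is not a function.
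\end{ex}

\section{Damped transports and derivative formulas}\label{transport}

Let $Z=\pi(\Xi)$ be a process of type (II) started at $z$, and let $u$ be a continuous $\cE$-harmonic map on $E$. By Theorem \ref{main}, $u$ is smooth. We construct one transport on the domain and one on the target.

For a frame $\xi$ and $a,w\in\R^m$, let $y$ be the Jacobi field along $s\mapsto\exp(s\xi a)$ with $y(0)=\xi w$ and $\nabla y(0)=0$. Define the matrix $\sT(\xi,a)$ by
\[
\sT(\xi,a)w=(\Exp(a)\xi)^{-1}y(1).
\]
If the sectional curvatures of $E$ lie in $[-\kappa_E^2,\kappa_E^2]$, then $\|\sT(\xi,a)-I\|\le\cosh(\kappa_E|a|)-1$. For $v\in T_zE$ we may therefore solve the linear equation of finite variation
\begin{equation}\label{damped}
w_t=\Xi_0^{-1}v-\frac\sigma2\int_0^t\Ric_{\Xi_s}w_s\,ds+\sum_{s\le t}\bigl(\sT(\Xi_{s-},\Delta L_s)-I\bigr)w_{s-} .
\end{equation}
Here $\Ric_\xi$ is the Ricci tensor read in the frame $\xi$. Put $W=\Xi w$. For $\nu=0$ this is the usual damped parallel transport.

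When $\nu$ is infinite we also use a modification of $W$. Take $\bA$ and $\lambda$ as in \eqref{annulus}. Let $\tilde w$ solve \eqref{damped} with $\sT(\xi,a)$ replaced, for $a\in\bA$, by the orthogonal projection onto $\R a$. Put $\tilde W=\Xi\tilde w$.

For $a\in\bA$, the modification discards exactly the component $y^\perp(1)$ of $y(1)$ orthogonal to the geodesic. By the Gauss lemma this component is tangent to the geodesic sphere. As $a$ varies over a sphere $\Sigma=\{|a|=r\}$, it is thus the image of a smooth vector field $Y$ on $\Sigma$ under the map $a\mapsto\exp(\xi a)$. Put
\[
\ell(\xi,a,w)=-\operatorname{div}_\Sigma Y(a).
\]
This is linear in $w$ and satisfies $|\ell|\le C|w|$ for $a\in\bA$. On a flat manifold it equals $(m-1)\langle w,a\rangle/|a|^2$. Let $T_1<T_2<\cdots$ be the times at which $\Delta L\in\bA$, and set
\begin{gather*}
\ell_n=\ell(\Xi_{T_n-},\Delta L_{T_n},\tilde w_{T_n-}),\\
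\beta=\Bigl(1-\frac1m\Bigr)\lambda-\sigma\|\Ric\|_\infty-\int\sinh^2(\kappa_E|a|)\,\nu(da).
\end{gather*}
Note that $\beta\to\infty$ as $r_1\to0$.

Integration by parts in the jump variable goes back to Bismut \cite{Bis83}, and was used for isotropic processes on manifolds by Kai and Takeuchi \cite{KT21}. We integrate by parts only in the angular variable, so $\nu$ need not have a density. As a consequence $\tilde W$ does not vanish in finite time but only decays, as in the method of Hairer and Mattingly \cite{HM06}.

\begin{lem}\label{lifts}
The process $W$ is a lift. Moreover $\Ex|\tilde W_t|^2\le e^{-\beta t}|v|^2$, and for $f\in C^\infty(E)$ the process
\[
df(\tilde W_t)-\int_0^t(d\cL f)(\tilde W_s)\,ds+\sum_{T_n\le t}\bigl(f(Z_{T_n})-f(Z_{T_n-})\bigr)\ell_n
\]
is a martingale.
\end{lem}

\begin{proof}
Both $\sup_{s\le t}|w_s|$ and $\sup_{s\le t}|\tilde w_s|$ are bounded by
\[
|v|e^{Ct}\prod_{s\le t}\cosh(\kappa_E|\Delta L_s|),
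\]
which has all moments by the assumption on $\nu$. Hence the local martingales below are martingales.

By It\^o's formula, the drift of $df(W)$ at the state $(\xi,w)$ is
\[
\frac\sigma2\bigl(\operatorname{tr}\nabla^2df-df\circ\Ric\bigr)(\xi w)+\int\bigl(df(y(1))-df(\xi w)-\mathbf 1_{\{|a|<1\}}\nabla df(\xi a,\xi w)\bigr)\nu(da).
\]
The first term is $\frac\sigma2(d\Delta f)(\xi w)$ by the Weitzenb\"ock formula. The second is the derivative of the jump part of $\cL f$ in the direction $\xi w$, computed with a frame moved by parallel transport. So $W$ is a lift.

For $\tilde W$ the drift is smaller by $\int_{\bA}df(y^\perp(1))\nu(da)$. By the divergence theorem on each sphere $\Sigma$, this equals
\[
\int_{\bA}\bigl(f(\exp\xi a)-f(\pi\xi)\bigr)\ell(\xi,a,w)\,\nu(da),
\]
which is the drift of the sum in the statement. Finally, the projection onto a uniformly distributed line multiplies $|w|^2$ by $1/m$ on average, and $\|\sT\|^2-1\le\sinh^2(\kappa_E|a|)$. The drift of $|\tilde w|^2$ is therefore at most $-\beta|\tilde w|^2$.
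\end{proof}

We turn to the target. Put $X=u(Z)$ and $P=\Pi_X$. Define a symmetric matrix $\cR(z')$ for $z'\in E$ by
\[
\langle\cR(z')V,V'\rangle=\langle\II(\Pi_{u(z')}V,\Pi_{u(z')}V'),\cL u(z')\rangle .
\]
Thus $\cR(Z)$ is determined by $X$ and its drift. For $V\in T_{u(z)}M$, let $\cV$ solve the linear It\^o equation
\begin{equation}\label{V}
d\cV=(dP)\,\cV_-+\cR(Z)\cV\,dt,\qquad\cV_0=V .
\end{equation}
Like the transport in \cite[Section 5]{Oka26}, $\cV$ jumps by orthogonal projection. It plays the role which the damped transport on the target has in \cite{AT98}.

\begin{lem}\label{target}
We have $\cV_t\in T_{X_t}M$ and $|\cV_t|\le e^{\|\cR\|_\infty t}|V|$. For every semimartingale $J$ with $J_t\in T_{X_t}M$,
\begin{equation}\label{product}
d\langle\cV,J\rangle=\langle\cV_-,dJ\rangle+\langle\cR(Z)\cV,J\rangle\,dt .
\end{equation}
\end{lem}

\begin{proof}
From $P^2=P$ we obtain
\begin{equation}\label{PP}
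dP=P_-\,dP+(dP)P_-+d[P,P].
\end{equation}
The product rule then shows that $\cV^\perp=(I-P)\cV$ satisfies $d\cV^\perp=-(dP)\cV^\perp_-$ with $\cV_0^\perp=0$. Hence $\cV^\perp=0$.

From $J=PJ$ we obtain $(dP)J_-+d[P,J]=(I-P_-)dJ$, which is orthogonal to $\cV_-$. Since $P$ is symmetric, the product rule for $\langle\cV,J\rangle$ reduces to \eqref{product}. Finally, \eqref{PP} gives $P_-(dP)P_-=-P_-\,d[P,P]\,P_-\le0$. Taking $J=\cV$ in \eqref{product}, we find $d|\cV|^2\le2\|\cR\|_\infty|\cV|^2dt$.
\end{proof}

\begin{thm}\label{formula}
Let $Z$ be of type (II), and let $u$ be a continuous $\cE$-harmonic map on $E$. Let $z\in E$, $v\in T_zE$ and $V\in T_{u(z)}M$.
\begin{enumerate}
\item[(1)] Suppose that $\sigma>0$, and let $L^c$ be the Brownian part of $L$. For every $T>0$,
\[
\langle V,du(v)\rangle=\frac1{\sigma T}\,\Ex\left[\int_0^T\langle\cV_{t-},dX_t\rangle\int_0^T\langle w_{t-},dL^c_t\rangle\right].
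\]
\item[(2)] Suppose that $\nu$ is infinite, with $\sigma\ge0$ arbitrary. Choose $r_1$ so small that $\beta>2\|\cR\|_\infty$. Then
\[
\langle V,du(v)\rangle=\Ex\left[\sum_{n=1}^\infty\langle\cV_{T_n-},X_{T_n}-X_{T_n-}\rangle\,\ell_n\right],
\]
and the series converges absolutely in $L^1$.
\end{enumerate}
\end{thm}

\begin{proof}
The identity \eqref{lin} holds at every point of $TE$. For $W'=W$ or $W'=\tilde W$ it gives
\begin{equation}\label{cancel}
\langle\cV,(d\cL u)(W')\rangle+\langle\cR(Z)\cV,du(W')\rangle=0 .
\end{equation}

(1) By Lemma \ref{lifts}, \eqref{product} and \eqref{cancel}, the process $\langle\cV,du(W)\rangle$ is a local martingale. It is a martingale because its supremum on bounded intervals is integrable. The two stochastic integrals in the statement are square integrable martingales; for the first this uses \eqref{normal}. Their covariation at time $T$ is
\[
\sigma\int_0^T\langle\cV_t,du(W_t)\rangle\,dt,
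\]
whose expectation is $\sigma T\langle V,du(v)\rangle$.

(2) In the same way,
\[
\langle\cV_t,du(\tilde W_t)\rangle+\sum_{T_n\le t}\langle\cV_{T_n-},X_{T_n}-X_{T_n-}\rangle\,\ell_n
\]
is a martingale. By Lemmas \ref{lifts} and \ref{target}, the $L^1$ norm of the first term is at most $Ce^{(\|\cR\|_\infty-\beta/2)t}$, which tends to $0$. The expected sum of the absolute values of all terms of the series is at most
\[
C\lambda\int_0^\infty e^{(\|\cR\|_\infty-\beta/2)t}\,dt<\infty .
\]
Taking expectations and letting $t\to\infty$ completes the proof.
\end{proof}

\end{document}
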